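\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Periastron precession of S-stars in the presence of scalar field: exact inequalities and a limit from S301}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbit of the S2 star has been fitted with the Janis-Newman-Winicour (JNW) naked singularity, a spacetime of mass $M$ and scalar charge $q$. In this paper, we determine how the periastron precession depends on $q$ without assuming a weak field or a small eccentricity. We prove that every bound orbit precesses forward if and only if $|q|\le\sqrt3M$. We also prove that, at fixed gravitational redshifts of the turning points, the precession decreases strictly with $|q|/M$ and hence determines it uniquely. We then allow an arbitrary static, spherical distribution of ordinary matter around the center, and derive an upper bound on the precession that does not depend on the density profile. Applied to the published precession parameter of the recently discovered star S301, this bound gives $|q|<48M$ at 95\% confidence, with no prior on $q$. The same procedure gives $63M$ for the 2024 measurement of S2 and $65M$ for the 2020 one. Thus S301 is already a more sensitive probe of the scalar charge than S2, although the error on its precession parameter is seven times larger.

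\vspace{.4cm}
\noindent\textbf{Key words}: Naked singularity, Scalar field, Periastron precession, S2 star, S301 star.
\end{abstract}
\maketitle

\section{Introduction}

The compact object Sgr A* is now observed on two very different scales. The Event Horizon Telescope images the emission within a few gravitational radii of it \cite{EHT}, while infrared instruments follow the S-stars at hundreds to thousands of gravitational radii. The periastron precession of S2 was detected in 2020 \cite{G20}, and the measurement has since been refined and extended to S29, S38 and S55 \cite{G22,G24}. In 2026 the star S301 was announced, which comes ten times closer to the center than S2 \cite{S301}.

These data can test whether the spacetime around Sgr A* is a vacuum. The simplest alternative contains a massless, minimally coupled scalar field and is described by the JNW solution \cite{JNW,Vir}. The shadow size restricts its charge to be at most of order $M$ \cite{EHT,Vag}, provided that the solution holds down to the photon region and that the bright ring traces the shadow. Stellar orbits give weaker limits, but they need neither assumption.

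In \cite{B22}, Bambhaniya et al.\ fitted the astrometry of S2 with JNW geodesics. They reported a very small positive charge and concluded that the naked singularity is a viable model. Their prior on $\log q$ was narrow and excluded $q=0$. In \cite{B26}, the analysis was extended to radial velocities, the shadow size and the precession measurement of \cite{G20}. In \cite{GINN}, the S2 data up to 2016 were fitted with a wide prior, and it was pointed out that only $|q|\gg M$ can affect this orbit.

On the theoretical side, approximate solutions of the orbit equation show that the JNW precession can be negative when $n=M/\sqrt{M^2+q^2}<1/2$ \cite{Joshi,Dey}. In \cite{Ota}, this threshold was obtained for small eccentricity, and negative precession was excluded in the solvable case $n=1/2$. Post-Newtonian series for general metrics are given in \cite{He}. That surrounding matter makes the precession more retrograde is classical in Newtonian gravity \cite{Con}. Its exact relativistic form was derived in \cite{Harada} for quasi-circular orbits, with the caution that the method is not fully justified for very eccentric ones.

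In this paper, we settle the sign question for all bound JNW orbits and prove that the precession is monotonic in the charge. We extend the comparison with vacuum of \cite{Harada} to arbitrary eccentricity and include the scalar field in it. We then use the resulting inequality to limit $q$ with S301. The inequalities are proved exactly. The numerical limits are a reinterpretation of published fits, under assumptions stated in Sec.~\ref{IV}.

The paper is arranged as follows. In Sec.~\ref{II}, we study the precession in the JNW spacetime. In Sec.~\ref{III}, we add ambient matter. In Sec.~\ref{IV}, we constrain the charge of Sgr A*, and in Sec.~\ref{V} we discuss the results. We set $G=c=1$.

\section{Bound orbits in JNW spacetime}
\label{II}

The JNW line element is
\begin{equation}
ds^2=-\Big(1-\frac br\Big)^{n}dt^2+\Big(1-\frac br\Big)^{-n}dr^2+R^2d\Omega^2,\qquad R^2=r^2\Big(1-\frac br\Big)^{1-n},
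\end{equation}
where $M>0$, $b=2\sqrt{M^2+q^2}$, $n=2M/b$ and $r>b$. We write
\begin{equation}
Q=\frac{q^2}{M^2},\qquad k=\frac1n=\sqrt{1+Q},\qquad y=-g_{tt}\in(0,1).
\end{equation}
The variable $y$ is invariant, since $y^{-1/2}-1$ is the gravitational redshift. An equatorial timelike geodesic with specific energy $E$ and angular momentum $L\neq0$ obeys $(dr/d\tau)^2=E^2-y(1+L^2/R^2)$ and $d\phi/d\tau=L/R^2$. Since $dy/dr=2M/R^2$, the orbit equation becomes
\begin{equation}
\Big(\frac{dy}{d\phi}\Big)^2=\frac{4M^2}{L^2}(E^2-y)-W_k(y),\qquad W_k(y)=\frac{y^{2-k}(1-y^k)^2}{k^2}.
\label{orb}
\end{equation}
The constants of motion appear only in a linear function of $y$, and the charge appears only in $W_k$.

A bound orbit oscillates between two simple zeros $y_p<y_a<1$ of the right-hand side, which is positive between them. The linear function therefore interpolates $W_k$ at $y_p$ and $y_a$, and
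\begin{equation}
(dy/d\phi)^2=(y-y_p)(y_a-y)K_k,\qquad K_k=W_k[y_p,y,y_a]>0 .
\end{equation}
Here square brackets denote divided differences: $F[a,b]=(F(b)-F(a))/(b-a)$ and $F[a,b,c]=(F[b,c]-F[a,b])/(c-a)$. We define $p$, $e$ and an anomaly $\chi$ by $y=1-2M(1+e\cos\chi)/p$. For $q=0$ this is Darwin's parametrization \cite{Darwin}. The precession per radial period is then
\begin{equation}
\Delta\phi=\int_0^{2\pi}\frac{d\chi}{\sqrt{K_k}}-2\pi .
\label{prec}
\end{equation}

By the Hermite-Genocchi formula \cite{deBoor}, $K_k=\langle\kappa_k\rangle$ with $\kappa_k=W_k''/2$. The brackets $\langle\cdot\rangle$ denote the average over the points $\lambda_0y_p+\lambda_1y+\lambda_2y_a$, with the weights uniformly distributed on the triangle $\lambda_i\ge0$, $\sum\lambda_i=1$. Differentiating $W_k$, we get
\begin{equation}
\kappa_k=\frac{(k+1)(k+2)y^k-4+(k-1)(k-2)y^{-k}}{2k^2}=1-\frac{6M(r-r_0)}{r(r-b)},\qquad r_0=\frac M3(k+1)(k+2).
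\label{kappa}
\end{equation}

\subsection{Sign of the precession}

We have $r_0-b=M(k-1)(k-2)/3$. For $1\le k\le2$, therefore, $\kappa_k<1$ at every $r>b$, so that $K_k<1$ and $\Delta\phi>0$. For $k>2$, we have $\kappa_k<1$ outside $r_0$ and $\kappa_k>1$ in $b<r<r_0$.

Orbits inside $r_0$ exist. Indeed, any pair $y_p<y_a$ with $K_k>0$ on $[y_p,y_a]$ defines a bound orbit through
\begin{equation}
\frac{4M^2}{L^2}=-W_k[y_p,y_a],\qquad E^2=y_p+\frac{L^2W_k(y_p)}{4M^2},
\label{EL}
\end{equation}
provided that $W_k[y_p,y_a]<0$. For $k\ge2$ this is automatic, because $W_k$ is strictly decreasing. We thus have our first result.

\emph{All bound orbits, of any size and eccentricity, have positive precession if and only if $|q|\le\sqrt3M$. For a larger charge, every bound orbit in $r\ge r_0$ has positive precession and every bound orbit in $r\le r_0$ has negative precession.}

\subsection{Dependence on the scalar charge}

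With $s=-\ln y$, Eq.~(\ref{kappa}) reads
\begin{equation}
\kappa_k=\cosh ks-\frac{3\sinh ks}{k}+\frac{2(\cosh ks-1)}{k^2}=\sum_{j\ge0}k^{2j}c_j(s),
\end{equation}
where
\begin{equation}
c_j=\frac{s^{2j}}{(2j)!}\Big[1-\frac{3s}{2j+1}+\frac{2s^2}{(2j+1)(2j+2)}\Big].
\end{equation}
For $0<s\le\ln3$, all $c_j$ with $j\ge1$ are positive. For $j=1$ this follows from $\ln3<3-\sqrt3$, and for $j\ge2$ from $\ln3<5/3$. Also, with $\xi=ks$, direct differentiation gives
\begin{equation}
k^3\partial_k\kappa_k=(k-1)(k-2)\,\xi\sinh\xi+3k\big[1-(1+\xi)\exp(-\xi)\big]+(3k-4)(\cosh\xi-1),
\end{equation}
which is positive for $k\ge2$ and $\xi>0$. Hence
\begin{equation}
\partial_k\kappa_k>0\qquad\text{if}\quad \tfrac13\le y<1\quad\text{or}\quad k\ge2 .
\label{mono}
\end{equation}

These two cases cover all bound orbits. To see this, let $k\le2$. By Eq.~(\ref{kappa}), $\kappa_k$ is then increasing in $y$, so the second divided difference of $W_k$ is increasing in each argument. If a bound orbit had $y_p\le1/3$, we would obtain
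\begin{equation}
0<W_k[y_p,y_p,y_a]\le W_k[\tfrac13,\tfrac13,1]\le W_2[\tfrac13,\tfrac13,1]=0 .
\end{equation}
The last inequality uses (\ref{mono}), and the equality follows from $W_2=(1-y^2)^2/4$. This contradiction shows that $y_p>1/3$.

Now suppose that an orbit with turning values $y_p,y_a$ exists for $k=k_1$. By (\ref{mono}), $K_k$ is positive and strictly increasing in $k$ for all $k\ge k_1$. The orbit then exists for all these $k$. For $k\ge2$ this was shown above. For $k<2$, we have $W_k[y_p,y_a,1]\ge W_k[y_p,y_p,y_a]>0$, and hence
\begin{equation}
W_k[y_p,y_a]<W_k[y_a,1]=-\frac{W_k(y_a)}{1-y_a}<0,
\end{equation}
as Eq.~(\ref{EL}) requires. Finally, $\kappa_k\to\infty$ uniformly on $[y_p,y_a]$ as $k\to\infty$. Equation (\ref{prec}) gives our second result.

\emph{If a bound orbit with given $y_p$ and $y_a$ exists for one value of $|q|/M$, it exists for all larger values, and its precession decreases strictly to $-2\pi$ as $|q|/M\to\infty$. In particular, $y_p$, $y_a$ and $\Delta\phi$ determine $|q|/M$ uniquely.}

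\subsection{Size of the effect}

Suppose that $2M(1+e)/p\le\zeta$ and $q^2(1+e)^2/p^2\le\zeta$, where $\zeta\le1/100$. Put $w=1-y$, so that $w\le\zeta$, $Qw^2\le4\zeta$ and $w^2\le s^2\le w^2/(1-w)$. From $0<c_j\le s^{2j}/(2j)!$ and $k^{2j}-1\le jQk^{2j-2}$, we find
\begin{equation}
(1-\zeta)\frac{Qw^2}{2}\le Qc_1\le\kappa_k-\kappa_1\le\frac{Qs^2}{2}\,\frac{\sinh ks}{ks}\le(1+1.8\zeta)\frac{Qw^2}{2}.
\end{equation}
Since $\kappa_1=1-3w$, both $K_1$ and $K_k$ lie in $[1-3\zeta,1+2.1\zeta]$. By the mean value theorem, $K_1^{-1/2}-K_k^{-1/2}$ equals $(K_k-K_1)/2$ times a factor in $[1-3.2\zeta,1+4.7\zeta]$. The triangle average is
\begin{equation}
\langle w^2\rangle=\frac{4M^2}{p^2}\Big[1+\frac{2e}3\cos\chi+\frac{e^2}6(1+\cos^2\chi)\Big].
\end{equation}
Let $\Delta\phi_S$ be the Schwarzschild precession for the same $M$, $p$ and $e$. Integrating over $\chi$, we obtain
\begin{equation}
\Delta\phi_S-\Delta\phi=\frac{\pi(4+e^2)q^2}{2p^2}\,(1+\theta),\qquad|\theta|\le7\zeta .
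\label{two}
\end{equation}
Relative to $6\pi M/p$, the scalar effect grows as $1/p$. This is the reason why a close star can outweigh a precisely measured one.

\section{Orbits in the presence of ambient matter}
\label{III}

The Galactic center also contains stars, remnants and possibly dark matter. To see whether they can hide a scalar charge, we consider a general static, spherically symmetric solution of the Einstein equations on the shell $R_p\le R\le R_a$ swept by the star,
\begin{equation}
ds^2=-\frac{dt^2}{Y}+\frac{dR^2}{h}+R^2d\Omega^2,\qquad h=1-2mu>0,\qquad u=\frac1R .
\end{equation}
No assumption is made about the region $R<R_p$. From now on a prime denotes $d/du$, and $p$ and $e$ refer to the areal radius, $u=(1+e\cos\chi)/p$. In the Schwarzschild spacetime they agree with those of Sec.~\ref{II}.

The orbit equation is $(du/d\phi)^2=h[(E^2Y-1)/L^2-u^2]$. Eliminating $E$ and $L$ with the turning points $u_a<u_p$, we get
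\begin{equation}
\frac1h\Big(\frac{du}{d\phi}\Big)^2=(u_p^2-u_a^2)\frac{Y-Y_a}{Y_p-Y_a}-(u^2-u_a^2)=(u-u_a)(u_p-u)J_Y ,
\label{chord}
\end{equation}
and therefore
\begin{equation}
\Delta\phi=\int_0^{2\pi}\frac{d\chi}{\sqrt{hJ_Y}}-2\pi,\qquad J_Y=1-\frac2p\,\frac{Y[u_a,u,u_p]}{Y[u_a,u_p]}.
\label{prec2}
\end{equation}
Suppose that $Y',\hat Y'>0$ and $Y''/Y'\le\hat Y''/\hat Y'$ for some function $\hat Y$. Then $Y$ is a concave function of $\hat Y$ and lies above its chord. By Eq.~(\ref{chord}),
\begin{equation}
J_Y\ge J_{\hat Y}.
\label{comp}
\end{equation}
Thus a lower bound on $h$ and an upper bound on $Y''/Y'$ give an upper bound on the precession.

Let $\rho$, $P_r$ and $P_t$ be the total energy density and the radial and tangential pressures. The field equations and the conservation law are
\begin{equation}
\frac{dm}{dR}=4\pi R^2\rho,\qquad V^2\equiv\frac{uY'}{2Y}=\frac{m+4\pi R^3P_r}{Rh},\qquad R\frac{dP_r}{dR}=2(P_t-P_r)-(\rho+P_r)V^2,
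\end{equation}
where $V$ is the local speed of a circular orbit. The logarithmic derivative of $Y'=2Y(m+4\pi R^3P_r)/h$ is then
\begin{equation}
\frac{Y''}{Y'}=\frac1h\Big[4m-4\pi R^3\Big(\rho-3P_r+\frac{\rho+P_r+2P_t}{V^2}\Big)\Big].
\label{ident}
\end{equation}
This local identity is equivalent to Eqs.~(3.11) and (3.12) of \cite{Harada}. The comparison (\ref{comp}) lets us apply it to eccentric orbits.

We take the source to be a static massless scalar field together with matter $(\tilde\rho,\tilde P_r,\tilde P_t)$ that carries no scalar charge. Conservation of the scalar flux gives the scalar stresses
\begin{equation}
\rho^{\rm sc}=P_r^{\rm sc}=-P_t^{\rm sc}=\frac{q^2Yu^4}{8\pi},
\end{equation}
with $q$ normalized as in the JNW solution. We assume that on the shell
\begin{equation}
Y\ge1,\qquad 0<V^2\le1,\qquad\tilde\rho\ge0,\qquad\tilde\rho+\tilde P_r+2\tilde P_t\ge0,\qquad\tilde\rho-\tilde P_r+\tilde P_t\ge0 .
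\label{hyp}
\end{equation}
The first two conditions say that static sources are not blueshifted, that gravity is attractive, and that circular orbits are causal. The last three hold for any matter with $0\le\tilde P_r\le\tilde\rho$ and $\tilde P_t\ge0$, such as a collisionless cusp. We define
\begin{equation}
q_a^2=q^2Y_a\ge q^2,\qquad M=m(R_a)+\frac{q_a^2}{2R_a},
\end{equation}
and assume that $0<2Mu_p<1$. Apart from the ambient pressure, $M$ is the value of $m+4\pi R^3P_r$ at apastron, i.e., the mass that attracts the star there. In the pure JNW spacetime it equals the ADM mass times $\sqrt{h_aY_a}\simeq1+q^2/(2R_a^2)$.

Since $Y$ increases with $u$, we have $m'\le-q_a^2/2$, and hence
\begin{equation}
m\le M-q_a^2u/2 .
\label{mass}
\end{equation}
By (\ref{hyp}), the ambient part of the round bracket in Eq.~(\ref{ident}) is at least $2(\tilde\rho-\tilde P_r+\tilde P_t)\ge0$. The scalar part is $-2\rho^{\rm sc}$. Therefore,
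\begin{equation}
\frac{Y''}{Y'}\le\frac{4m+q^2Yu}{1-2mu},
\label{ric}
\end{equation}
and the right-hand side is increasing in $m$.

For $q=0$, it follows that $h\ge1-2Mu$ and that (\ref{comp}) holds with $\hat Y=(1-2Mu)^{-1}$. This gives $hJ_Y\ge1-(6+2e\cos\chi)M/p$, which is the Schwarzschild expression. This is our third result.

\emph{If $q=0$, $p>(6+2e)M$ and (\ref{hyp}) holds, then $\Delta\phi\le\Delta\phi_S$ at any eccentricity and field strength.}

For $q\ne0$, we choose a number $\alpha$ such that
\begin{equation}
\max\big(2Mu_p,\;Y_p/Y_a-1\big)\le\alpha\le1/100 .
\label{alpha}
\end{equation}
The turning point conditions give $Y_p/Y_a\le1+L^2u_p^2=(1-\beta_p^2)^{-1}$, where $\beta_p$ is the local speed of the star at periastron. So $\alpha$ is fixed by observed quantities. For any trial charge $0\le q_1\le|q|$, we then have
\begin{equation}
h\ge\hat h\equiv1-2Mu+q_1^2u^2,\qquad\frac{Y''}{Y'}\le g\equiv\frac{4M-(1-\alpha)q_1^2u}{\hat h}.
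\label{hg}
\end{equation}
With $q_a$ in place of $q_1$, these follow from (\ref{mass}) and (\ref{ric}). They persist for smaller $q_1$, because $\partial\hat h/\partial q_1^2>0$ and $\partial g/\partial q_1^2=-u[(1-\alpha)(1-2Mu)+4Mu]/\hat h^2<0$.

We put $\mu=M/p$, $\epsilon=q_1^2/p^2$ and $\delta=q_1^2/R_p^2=\epsilon(1+e)^2$, and we restrict the trial charge to $\delta\le1/10$. We choose
\begin{equation}
\hat Y'=1+Au-Bu^2>0,\qquad A=\frac{4M}{1-3\alpha},\qquad B=\frac{(1-\alpha)q_1^2}{2+3\delta}.
\end{equation}
Then
\begin{equation}
\hat h(\hat Y''-g\hat Y')=\big[A-4M-6MAu\big]+u\big[(1-\alpha)q_1^2-2B-(3-\alpha)Bq_1^2u^2\big]+u^2\big[(2-\alpha)Aq_1^2+8MB\big].
\end{equation}
Each bracket is non-negative for $u\le u_p$, so (\ref{comp}) applies. The divided differences of the cubic $\hat Y$ give $J_{\hat Y}=(1+z)/D$, where
\begin{equation}
D=1+\frac Ap-\frac{B(3+e^2)}{3p^2},\qquad z=\frac{B(3-e^2+2e\cos\chi)}{3p^2}\in[0,\delta/2].
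\end{equation}
Since $\hat h\ge1-\alpha$, we obtain $hJ_Y\ge(1-x+\eta)/D$, with
\begin{equation}
x=2\mu(1+e\cos\chi)\in[0,\alpha],\qquad\eta=\epsilon(1+e\cos\chi)^2+(1-\alpha)z\in[0,3\delta/2].
\end{equation}
Taylor's theorem gives $(1+X)^{-1/2}\le1-X/2+0.4X^2$ for $X\ge-1/100$. As $(\eta-x)^2\le\alpha x+3\delta\eta/2$, it follows that
\begin{equation}
(1-x+\eta)^{-1/2}\le1+(1+\alpha)\frac x2-(1-1.2\delta)\frac\eta2 .
\end{equation}
We insert this in Eq.~(\ref{prec2}) and use $\sqrt D\le(1+D)/2$. The result is
\begin{equation}
\frac{\Delta\phi}{2\pi}\le(1+a_+-a_-)(1+d_+-d_-)-1\le\big[a_++d_++a_+d_+\big]-\big[a_-+(1-a_-)d_-\big],
\label{prod}
\end{equation}
where
\begin{equation}
a_+=\frac{2\mu}{1-3\alpha},\quad d_+=(1+\alpha)\mu,\quad a_-=\frac{B(3+e^2)}{6p^2},\quad d_-=(1-1.2\delta)\Big[\frac{\epsilon(2+e^2)}4+\frac{(1-\alpha)B(3-e^2)}{6p^2}\Big].
\end{equation}
Since $\mu\le\alpha/2$, the first bracket in (\ref{prod}) is at most $3\mu(1+3\alpha)$. Since $a_-\le\delta/4$ and $B/p^2\ge(1-\alpha-1.5\delta)\epsilon/2$, the second is at least
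\begin{equation}
\frac{\epsilon}{12}\Big[12+3e^2-(9-e^2)\alpha-(22.05+2.9e^2)\delta\Big]\ge(1-\alpha-2\delta)\,\epsilon\Big(1+\frac{e^2}4\Big).
\end{equation}
This proves our fourth result.

\emph{Under the conditions (\ref{hyp}) and (\ref{alpha}), for every $q_1$ with $0\le q_1\le\min(|q|,R_p/10)$,}
\begin{equation}
f\equiv\frac{\Delta\phi}{6\pi M/p}\le1+3\alpha-\Big(1-\alpha-\frac{2q_1^2}{R_p^2}\Big)\frac{q_1^2}{\Lambda_0M^2},\qquad\Lambda_0=\frac{12p}{(4+e^2)M}.
\label{main}
\end{equation}

The leading coefficient agrees with Eq.~(\ref{two}), which was derived independently. The true charge need not be small. Hence, when a measurement violates (\ref{main}) for some $q_1$, it excludes all $|q|\ge q_1$ together.

\section{Analysis of the S-star precession}
\label{IV}

The GRAVITY collaboration multiplies the first post-Newtonian acceleration by a parameter $f_{\rm SP}$ and fits it to the data. Following \cite{B26,Harada}, we read $f_{\rm SP}$ as a measurement of the ratio $f$, and we take its error to be Gaussian. This is an assumption, since it neglects the differences between the models in their non-secular terms and in light propagation. We also identify $M$, $p$ and $e$ with their published best-fit values. We neglect spin, which changes $f$ by at most about $0.06$ for S301 \cite{S301}.

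The orbital parameters are listed in Table~\ref{t1}. We use $M=4.297\times10^6M_\odot$ at a distance of $8277$ pc \cite{G22}, so that $M$ subtends $5.124\,\mu$as. The values of $\alpha$ satisfy (\ref{alpha}), with $\beta_p^2\simeq(1+e)M/R_p$ for the first four stars and a periastron speed of at most $25\,600$ km/s for S301.

\begin{table}[h]
\begin{tabular}{lccccc}
\hline\hline
Star & $R_p/M$ & $e$ & $p/M$ & $\Lambda_0$ & $\alpha$\\
\hline
S2 & 2819 & 0.88441 & 5311 & 13330 & 0.00075\\
S29 & 2384 & 0.96927 & 4694 & 11400 & 0.001\\
S38 & 5160 & 0.81451 & 9362 & 24090 & 0.001\\
S55 & 5568 & 0.72669 & 9615 & 25480 & 0.001\\
S301 (i) & 272 & 0.9832 & 539 & 1303 & 0.0075\\
S301 (ii) & 284 & 0.9821 & 563 & 1361 & 0.0075\\
\hline
\end{tabular}
\caption{Orbital parameters derived from \cite{G22,Deep,S301}. The two rows for S301 are the two orientations allowed by its astrometry.}
\label{t1}
\end{table}

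For S301 the published value is $f_{\rm SP}=0.94\pm0.88$ \cite{S301}, so that $f>-0.51$ at one-sided 95\% confidence. With $q_1=48M$, inequality (\ref{main}) gives $f\le-0.62$ for orientation (i) and $f\le-0.56$ for orientation (ii). Therefore, for either orientation,
\begin{equation}
|q|<48M\qquad(95\%,\ \text{S301 alone}).
\label{limit}
\end{equation}

To compare the measurements, we write (\ref{main}) as $f\le f_0-q_1^2/(\Lambda M^2)$. The constants $f_0$ and $\Lambda$ in Table~\ref{t2} are valid for $q_1\le48M$ for S301 and for $q_1\le70M$ for the other stars. If $|q|\ge q_1$, the statistic $\hat Q=\Lambda(f_0-f_{\rm SP})$ has mean at least $q_1^2/M^2$. We denote its standard deviation by $\sigma$ and quote the limit
\begin{equation}
q^2/M^2<\max(\hat Q,0)+1.645\,\sigma .
\end{equation}
No prior on $q$ enters. Replacing a negative $\hat Q$ by zero can only increase the coverage, and it prevents a fluctuation to $f_{\rm SP}>1$ from imitating a higher sensitivity.

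\begin{table}[h]
\begin{tabular}{lccccc}
\hline\hline
Data & $f_{\rm SP}$ & $f_0$ & $\Lambda$ & $\hat Q\pm\sigma$ & Limit on $|q|/M$\\
\hline
S2, 2020 \cite{G20} & $1.10\pm0.19$ & 1.0023 & 13360 & $-1310\pm2540$ & 65\\
S2, 2024 \cite{G24} & $0.918\pm0.128$ & 1.0023 & 13360 & $1130\pm1710$ & 63\\
Four stars \cite{G24} & $1.135\pm0.110$ & 1.003 & 25600 & $-3380\pm2820$ & 69\\
S301 \cite{S301} & $0.94\pm0.88$ & 1.0225 & 1455 & $120\pm1280$ & 48\\
\hline
S301 and S2 (2024) & & & & $480\pm1025$ & 47\\
S301 and four stars & & & & $-480\pm1170$ & 44\\
\hline
\end{tabular}
\caption{Upper limits at 95\% confidence, rounded upward. The last two rows are inverse-variance means, with the measurements treated as independent.}
\label{t2}
\end{table}

The rows with four stars need the further assumption that the jointly fitted $f_{\rm SP}$ measures an average of the individual values of $f$ with non-negative weights. We have used the least favorable star, S55, for them. The first row is the precession measurement used in \cite{B26}. The comparison with earlier work is thus made at the level of the precession data, and not of posteriors that depend on priors or on the shadow. By this measure, S301 halves the error on $q^2$. Its orbital elements are still less certain than those of S2 and may be correlated with $f_{\rm SP}$. The limit scales approximately as $\sqrt p$, so a 10\% change in $p$ moves it by about 5\%.

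Equation (\ref{two}) also shows which charges are out of reach. Throughout the range $|q|<\sqrt3M$, in which the JNW spacetime has a photon sphere, the precession differs from $\Delta\phi_S$ by a fraction smaller than $2.3\times10^{-4}$ for S2 and $2.5\times10^{-3}$ for S301. The best-fit charge of \cite{B22} lies far below $M$. The precession of S2 therefore cannot distinguish it from zero, in agreement with the estimate in \cite{GINN}.

\section{Conclusion}
\label{V}

In this paper, we have expressed the JNW precession through averages of one explicit function. This shows that negative precession is impossible for $|q|\le\sqrt3M$ at every eccentricity, and that the precession and the two turning-point redshifts fix $|q|/M$ uniquely. We have also proved the bound (\ref{main}), which shows that static, spherical matter obeying (\ref{hyp}) cannot cancel the retrograde effect of the scalar field.

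With the published precession of S301, this bound gives $|q|<48M$. Adding the four-star fit gives $|q|<44M$ under the weighting assumption of Sec.~\ref{IV}. These limits are weaker than those from the shadow, but they do not depend on the nature of the central object or on an emission model. A direct fit of JNW geodesics to the S301 astrometry would remove our assumption about $f_{\rm SP}$. A future measurement of its precession to 1\%, with the spin contribution separated, would reach $|q|\approx5M$.

\end{document}
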